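\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\begin{document}
\title{Fjords in viscous fingering: The fractal dimension limits the
opening angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fjords of oil in viscous fingering patterns open at
$8.0^{\circ}\pm1.0^{\circ}$, a value that has not been explained. We
prove that if all fjords of a planar pattern open everywhere at an
angle of at least $\psi$, then its fractal dimension $D$ satisfies
$\sin\psi\le2(2-D)^2$. The bound has no adjustable constant. For
$D=1.71$ it gives $\psi\le9.7^{\circ}$, and for $\psi=8^{\circ}$ it
gives $D\le1.74$. It follows from a new rule for fjords: at a
confluence, the squared width is at least the sum of the squared
widths of the tributaries. An explicit family of patterns shows that
the law $2-D\gtrsim\sqrt{\psi}$ has the best possible exponent.
\end{abstract}

\maketitle

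Air driven into a thin layer of oil forms a branched pattern of
fractal dimension $D=1.70\pm0.02$~\cite{Praud}, close to the value
$1.71$ for diffusion-limited aggregation (DLA)~\cite{Davidovitch}.
The fingers of air are separated by fjords of oil. Ristroph \emph{et
al.}~\cite{Ristroph} found that a fjord starts with width
$W_0=\lambda_c/2$, where $\lambda_c$ is the most unstable wavelength,
and then widens at an angle of $8.0^{\circ}\pm1.0^{\circ}$. Linear
stability accounted for the width but not for the angle. Pointing to
Refs.~\cite{Sarkar,Mathiesen}, they suggested that the angle is tied
to the fractal dimension, but obtained no relation between the two.

Theories of the angle have treated a single self-similar finger in a
wedge. Selection by surface tension~\cite{BenAmar,Tu,Andersen} leads
to an estimate of $11.7^{\circ}$~\cite{Tu}. A recent variational
principle gives the same value for wedges between $35^{\circ}$ and
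$90^{\circ}$, and its authors note that it cannot account for the
smaller measured angle~\cite{Variational}. These calculations do not
address how many fjords fit together in one pattern.

The closest geometric result is due to Koskela and Rohde~\cite{KR}.
Suppose that each point of a plane domain has an escape path whose
distance from the boundary is at least $J$ times the length traveled.
Then the boundary has dimension at most $2-aJ$, where $a$ is an
absolute constant, and the linear dependence on $J$ is optimal. For
fjords $J=\sin(\psi/2)$, so this gives a deficit $2-D$ of order
$\psi$, with no usable numerical value.

We show that the deficit is much larger. If all fjords open at an
angle of at least $\psi$, then
\begin{equation}
\label{eq:main}
\frac{(2-D)^2}{(D-1)(3-D)}\ \ge\
\tan\frac{\psi}{2}\left(1+\sin\frac{\psi}{2}\right).
\end{equation}
The measured dimension thus puts a ceiling of about $10^{\circ}$ on
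the angle. The result holds for fjords of any length, direction, and
curvature. It is geometric: we take $D$ as given and do not derive
either $D$ or $\psi$ from the equations of motion.

\emph{Pattern geometry ---} Let the air occupy a compact set $K$
within a disk of radius $L$, and let $d(x)$ be the distance from $x$
to $K$. The circle of radius $d(x)$ about an oil point $x$ touches
$K$ at one or more \emph{contacts}. We define the local opening angle
$\psi(x)$ as $\pi$ minus the angle of the shortest arc of this circle
that contains all the contacts.

A point with one contact has $\psi(x)=\pi$. A point on a fjord
centerline has a contact on each wall, and $\psi(x)$ is the angle
between the tangents there. Reference~\cite{Ristroph} measured
$\arctan(dW/d\ell)$, where $W$ is the distance between the contacts
and $\ell$ is arc length along the centerline. In a wedge
$dW/d\ell=\sin\psi$, so the two definitions differ by 1\% at
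$8^{\circ}$.

We state the opening rule as
\begin{equation}
\label{eq:rule}
\psi(x)\ge\psi\quad\text{whenever}\quad d(x)\ge r_0 ,
\end{equation}
with $0<\psi<\pi$. The cutoff $r_0$, of order $W_0$, leaves the fjord
bases unconstrained. The rule allows abrupt widening but excludes
necks, where $\psi(x)=0$. It is the lower bound $\sin(\psi/2)$ on the
critical function of Ref.~\cite{Chazal}. To express that fingers and
fjord bases have comparable widths, we assume for some constant
$\beta$ that
\begin{equation}
\label{eq:fingers}
K\ \text{lies within}\ \beta r_0\ \text{of the contour}\ d=2r_0 .
\end{equation}
Put $\theta=\psi/2$ and $\tau=\tan\theta$, and define
$\epsilon_*\in(0,1)$ by
\begin{equation}
\label{eq:eps}
\frac{\epsilon_*^2}{1-\epsilon_*^2}=\tau(1+\sin\theta).
\end{equation}

Our theorem is the following. \emph{Assume (\ref{eq:rule}) and
(\ref{eq:fingers}), and let $0<\epsilon<\epsilon_*$. For
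$2r_0\le\delta\le L$, the air can be covered by}
\begin{equation}
\label{eq:count}
N(\delta)\le C\,(L/\delta)^{2-\epsilon}
\end{equation}
\emph{disks of radius $\delta$, where $C$ depends only on $\psi$,
$\epsilon$, and $\beta$. If (\ref{eq:rule}) holds for every $r_0>0$,
then (\ref{eq:count}) holds for the interface for all $\delta\le L$,
without assumption (\ref{eq:fingers}).}

The box-counting dimension, taken in the limit $L/\delta\to\infty$,
therefore obeys $D\le2-\epsilon_*$, which is Eq.~(\ref{eq:main}).
Since
\[
\epsilon_*^2=\frac{\sin\theta\cos\theta}
{1-\sin\theta\,(1-\cos\theta)}\ge\sin\theta\cos\theta ,
\]
we also have the simpler form
\begin{equation}
\label{eq:simple}
\sin\psi\le2(2-D)^2 .
\end{equation}
The next four sections give the proof. The constant $C$ may change
from line to line.

\emph{Fjord triangles ---} Choose a finite set $S\subset K$ that comes
within a distance $h$ of every point of $K$. Its Delaunay
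triangulation divides the convex hull of $S$ into triangles whose
circumscribed circles have no point of $S$ inside. For a triangle $t$
let $R_t$ be the circumradius and $\Delta_t$ the area. We call $t$
\emph{resolved} if $R_t\ge r_0$.

Fix $\theta'<\theta$. For small enough $h$, every resolved triangle
has an angle of at least $\pi/2+\theta'$. Suppose not, and take
counterexamples with $h\to0$. Their largest angles lie between $\pi/3$
and $\pi/2+\theta'$ and their sides are at most $2L$, so their
circumradii are bounded. Along a subsequence the circumcenters
converge to a point $x$ with $d(x)\ge r_0$, and the vertices converge
to contacts of $x$. The three arcs between the vertices are twice the
angles of the triangle, so each limiting arc is at most
$\pi+2\theta'$. But (\ref{eq:rule}) provides an open arc of angle
$\pi+2\theta$ with no contact, a contradiction.

The strict inequality $\epsilon<\epsilon_*$ survives if $\theta$ is
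replaced by a nearby $\theta'$. We make this replacement, drop the
prime, and fix a small $h<r_0$.

A resolved triangle thus has an apex angle $\pi/2+\theta_t$ with
$\theta_t\ge\theta$, two legs of lengths $u$ and $v$, and a longest
side, or \emph{mouth}, of length $w$. Elementary trigonometry gives
\begin{equation}
\label{eq:trig}
\begin{gathered}
w=2R_t\cos\theta_t,\qquad 2\Delta_t=uv\cos\theta_t,\\
w^2=u^2+v^2+2uv\sin\theta_t .
\end{gathered}
\end{equation}

If the mouth of $t$ is not an edge of the hull, call the triangle
across it the \emph{parent} of $t$. Let $\alpha$ be the angle of the
parent opposite the shared side. In a Delaunay triangulation the two
angles opposite a shared side sum to at most $\pi$, so
$\alpha\le\pi/2-\theta_t$. The parent's circumradius $w/(2\sin\alpha)$
is therefore at least $R_t$. Hence the parent is resolved, and since
$\alpha$ is acute, the shared side is one of its legs. Mouths lengthen
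strictly from child to parent, so the resolved triangles form trees
that drain through the hull. Such trees are familiar from the flow
complex of computational geometry~\cite{Giesen}.

\emph{Confluence and area rules ---} Equation~(\ref{eq:trig}) gives
\begin{equation}
\label{eq:confluence}
w^2=u^2+v^2+4\Delta_t\tan\theta_t\ \ge\ u^2+v^2+4\tau\Delta_t .
\end{equation}
Where two fjords of widths $u$ and $v$ join, their squared widths at
least add. Summing over a tree shows that the resolved area $A$ behind
a mouth of width $W$ satisfies
\begin{equation}
\label{eq:area}
A\le W^2/(4\tau).
\end{equation}
However much it branches, a fjord holds no more resolved oil than a
straight wedge with the same mouth.

This suggests the square root in our result. Heuristically, fjords of
width $W$ each drain an area of order $W^2/\psi$ at most. They are
then spaced no more than about $W/\sqrt{\psi}$ apart, and they occupy
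a fraction $\sqrt{\psi}$ of the area at each scale. A cost
proportional to the square root of the drained area is also the
critical case of planar branched transport~\cite{Xia}.

For the proof we turn Eq.~(\ref{eq:confluence}) into a flow. Place the
apex of $t$ at the origin, let $\hat{\mathbf u}$ and $\hat{\mathbf v}$
be unit vectors along the legs, and define on $t$
\begin{equation}
\label{eq:Y}
\mathbf Y(\mathbf x)=2\tan\theta_t\,\mathbf x+
\frac{u\hat{\mathbf v}+v\hat{\mathbf u}}{\cos\theta_t}.
\end{equation}
This is a field of Raviart--Thomas type~\cite{RT}, whose normal
component is constant on each side. The outward normal component is
$-u$ on the first leg and $-v$ on the second. Since
$\nabla\cdot\mathbf Y=4\tan\theta_t$, Eq.~(\ref{eq:confluence}) shows
that it is $+w$ on the mouth.

Using $\hat{\mathbf u}\cdot\hat{\mathbf v}=-\sin\theta_t$, we find at
the vertex $\mathbf x=u\hat{\mathbf u}$
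\[
\cos^2\theta_t\,|\mathbf Y|^2=
|(v+2u\sin\theta_t)\hat{\mathbf u}+u\hat{\mathbf v}|^2=w^2 .
\]
The same holds at $v\hat{\mathbf v}$. At the apex the value is
$u^2+v^2-2uv\sin\theta_t\le w^2$. Because $|\mathbf Y|$ is convex,
\begin{equation}
\label{eq:Ybound}
|\mathbf Y|\le w/\cos\theta_t=2R_t\quad\text{throughout } t .
\end{equation}

For $r\ge r_0$, let $F_r$ be the closed set formed by the exterior of
the hull and all triangles with $R_t>r$. (Its complement is
essentially an $\alpha$ shape~\cite{EKS}.) Let $G_r$ consist of the
triangles with $r_0\le R_t\le r$. Take any Lipschitz function $f\ge0$
that vanishes on $F_r$, and apply the divergence theorem to
$f\mathbf Y$ in each triangle of $G_r$.

The boundary terms have a nonpositive sum. Indeed, each mouth either
lies in $F_r$, where $f=0$, or is a leg of a parent in $G_r$, in which
case the two terms cancel. The remaining leg terms are nonpositive.
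With $\nabla\cdot\mathbf Y\ge4\tau$ and Eq.~(\ref{eq:Ybound}), this
leaves
\begin{equation}
\label{eq:hardy}
2\tau\int_{G_r}f\ \le\ \sum_{t\subset G_r}R_t\int_t|\nabla f| .
\end{equation}

\emph{Coarse-grained perimeter ---} Start from the boundary of the
hull, a closed polygon of length at most $2\pi L$. Insert the
triangles with $R_t>r$, parents first, each time replacing the mouth
by the two legs. The result is a closed polygonal curve $\Gamma_r$
that contains the boundary of $F_r$ and every vertex of the inserted
triangles. Each insertion adds the length
\[
u+v-w=\frac{2uv(1-\sin\theta_t)}{u+v+w}
\le\frac{\Delta_t}{(1+\sin\theta_t)R_t},
\]
where we used $u+v\ge w$ and Eq.~(\ref{eq:trig}). Triangles with
$R_t>L$ have total area at most $\pi L^2$, so together they add at
most $\pi L$. For $r_0\le r\le L$ the length of $\Gamma_r$ is thus
\begin{equation}
\label{eq:P}
P(r)\le3\pi L+\frac{1}{1+\sin\theta}
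\sum_{r<R_t\le L}\frac{\Delta_t}{R_t}.
\end{equation}

We now use a theorem of Sz.-Nagy~\cite{Nagy}: in a bounded, simply
connected plane domain with perimeter $P$, the points within a
distance $s$ of the boundary have area at most $Ps$. Our set $F_r$ is
connected, so each component of its complement is simply connected.
The points outside $F_r$ and within $s$ of it therefore have area at
most $sP(r)$.

For a constant $\Lambda>0$ to be chosen, take
\[
f(x)=\min\{1,\ \mathrm{dist}(x,F_r)/(\Lambda r)\}.
\]
Then $|\nabla f|\le1/(\Lambda r)$, and
\[
\int_{G_r}(1-f)\le\int_0^1 s\Lambda rP(r)\,ds=\tfrac12\Lambda rP(r).
\]
Adding the bound on $\int_{G_r}f$ from Eq.~(\ref{eq:hardy}) gives
\begin{equation}
\label{eq:balance}
\sum_{r_0\le R_t\le r}\!\!\Delta_t\ \le\
\frac{1}{2\tau\Lambda r}\sum_{r_0\le R_t\le r}\!\!R_t\Delta_t
+\frac{\Lambda r}{2}P(r).
\end{equation}

\emph{Dimension bound ---} Define the finite sum
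\[
M=\sum_{r_0\le R_t\le L}\Delta_tR_t^{-\epsilon}.
\]
Insert Eq.~(\ref{eq:P}) in Eq.~(\ref{eq:balance}), multiply by
$r^{-1-\epsilon}$, and integrate from $r_0$ to $L$. Each triangle
contributes an elementary integral, and we obtain
\begin{align}
\frac{M-\pi L^{2-\epsilon}}{\epsilon}\le{}&
\frac{M}{2\tau\Lambda(1+\epsilon)}
+\frac{\Lambda M}{2(1+\sin\theta)(1-\epsilon)}\nonumber\\
&+\frac{3\pi\Lambda L^{2-\epsilon}}{2(1-\epsilon)} .
\label{eq:M}
\end{align}
Choose
$\Lambda^2=(1+\sin\theta)(1-\epsilon)/[\tau(1+\epsilon)]$. The
coefficient of $M$ on the right is then
\[
\left[\tau(1+\sin\theta)(1-\epsilon^2)\right]^{-1/2},
\]
which is less than $1/\epsilon$ precisely when $\epsilon<\epsilon_*$.
Hence $M\le CL^{2-\epsilon}$, with $C$ independent of $S$ and $r_0$.
Since $1/R_t\le r^{\epsilon-1}R_t^{-\epsilon}$ for $R_t>r$,
Eq.~(\ref{eq:P}) gives
\begin{equation}
\label{eq:Pfinal}
P(r)\le CL\,(L/r)^{1-\epsilon},\qquad r_0\le r\le L .
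\end{equation}

To pass from the perimeter to a covering, let $2r_0\le\delta\le L$ and
take a point $y$ with $d(y)=\delta$. Its nearest point $p\in S$
satisfies $\delta\le|y-p|\le2\delta$, and $y$ lies in the Voronoi cell
of $p$. If the cell is unbounded, $p$ is on the boundary of the hull.
Otherwise the cell is a convex polygon with a vertex at least $\delta$
from $p$. That vertex is the circumcenter of a triangle that has $p$
as a vertex and $R_t\ge\delta$. In both cases $p$ lies on
$\Gamma_{\delta/2}$.

The contour $d=\delta$ is therefore within $2\delta$ of a closed curve
of length $P(\delta/2)$. Cutting the curve into arcs of length at most
$\delta$ and using Eq.~(\ref{eq:Pfinal}), we cover the contour by
$C(L/\delta)^{2-\epsilon}$ disks of radius $\delta$.

Finally, any $x$ with $r_0\le d(x)\le\delta$ is within
$\delta/\sin\theta$ of that contour. To see this, take $c<\sin\theta$
and maximize $d(y)-c|y-x|$ over the compact set $d(y)\le\delta$. At
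the maximum $d(y)\ge d(x)\ge r_0$. By (\ref{eq:rule}), moving directly
away from the midpoint of the arc of contacts raises $d$ at a rate of
at least $\sin\theta$. The maximum must therefore have $d(y)=\delta$,
and so $c|y-x|\le\delta$.

With (\ref{eq:fingers}), all the air is within
$(\beta+1/\sin\theta)\delta$ of the contour $d=\delta$, which proves
Eq.~(\ref{eq:count}). If (\ref{eq:rule}) holds for every $r_0>0$, each
interface point is a limit of oil points and so is within
$\delta/\sin\theta$ of the contour. This completes the proof.

\emph{Fluctuating angles ---} Measured angles vary along a fjord, so
we also give a version that requires only a mean angle. Consider a
digitized pattern $K=S$ whose resolved triangles are all obtuse, but
with $\theta_t$ allowed to be arbitrarily small. The tree structure is
unchanged. Assume only the area rule (\ref{eq:area}) at every mouth.
This says that the mean opening angle $2\arctan(W^2/4A)$ of each fjord
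is at least $\psi$.

Let $A_u$ and $A_v$ be the areas behind the two legs, and replace
$\mathbf Y$ by
\[
\mathbf J=\frac{\mathbf x}{2}+
\frac{A_uv\hat{\mathbf v}+A_vu\hat{\mathbf u}}{2\Delta_t}.
\]
This field has unit divergence. Its inflows are $A_u$ and $A_v$ and
its outflow is $A_u+A_v+\Delta_t$, each spread uniformly along a side.
The boundary terms thus cancel as before. Because
$\hat{\mathbf u}\cdot\hat{\mathbf v}<0$, the constant part of
$\mathbf J$ has magnitude at most
\[
\frac{uv\sqrt{u^2+v^2}}{8\tau\Delta_t}\le
\frac{uvw}{8\tau\Delta_t}=\frac{R_t}{2\tau}.
\]
The mean of $|\mathbf x|/2$ over $t$ is at most
$(u+v)/6\le\sqrt2\,w/6<R_t/2$.

Equation~(\ref{eq:balance}) therefore holds with $\tau$ replaced by
$\tau/(1+\tau)$, and Eq.~(\ref{eq:P}) holds with $\sin\theta$ replaced
by $0$. The rest of the argument gives Eq.~(\ref{eq:Pfinal}) and,
under (\ref{eq:fingers}), Eq.~(\ref{eq:count}) at $\delta=2r_0$. The
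dimension defined by this count obeys
\begin{equation}
\label{eq:mean}
\frac{(2-D)^2}{(D-1)(3-D)}\ \ge\ \frac{\tau}{1+\tau}.
\end{equation}

\emph{Optimality of the square root ---} For small $\psi$ we construct
a pattern that obeys (\ref{eq:rule}) at all scales and has
$2-D=O(\sqrt{\psi})$. The oil is a union of open disks centered on a
tree. Write $\theta=B\eta^2$, where $B$ is a large fixed constant and
$\eta\to0$.

A \emph{stem} is a family of disks along a curve, with radius
decreasing upstream at the rate $\sin\theta$. If the radius of
curvature is at least twice the disk radius, each disk touches the
envelope at two points, and $\psi(x)=\psi$ on the curve.

Begin with a straight stem from $(0,0)$ to $(0,1)$, with initial
radius $\eta$. Its last disk has radius $\eta-\sin\theta$ and contacts
$q_\pm$. Add a third contact $p$ at the midpoint of the short arc
between them. For each sign, slide the center toward the chord
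$pq_\pm$, keeping the circle through $p$ and $q_\pm$, until the chord
subtends the angle $\pi-\psi$. The local opening angle is at least
$\psi$ throughout, and the radius is multiplied by
$\sin[(\pi-\psi)/4]/\cos\theta=[1+O(\theta)]/\sqrt2$.

Continue each branch as a stem that turns outward to the horizontal
along an arc of radius $2\eta$. The two branches turn away from each
other and from the first stem, so no contact is covered. They end
within $O(\eta)$ of $(0,1)$, with radius $\lambda\eta$, where
\[
g\equiv1-2\lambda^2=2B\eta\,[1+o(1)] .
\]
Attach to each end a copy of the whole construction, scaled by
$\lambda$ and rotated by $\pm90^{\circ}$, and repeat indefinitely.

To check that the branches stay apart, first ignore the $O(\eta)$
offsets and widths. Let $Q$ be the rectangle centered at $(0,1)$ with
half-width $\lambda/(1-\lambda^2)+g$ and half-height
$\lambda^2/(1-\lambda^2)+g$. For small $g$ it lies at least $g/2$
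above the horizontal axis. Its two scaled copies, centered at
$(\pm\lambda,1)$, lie inside $Q$ with clearance $(1-\lambda)g$. Their
distance from the vertical axis is
\[
\lambda g/(1-\lambda^2)-\lambda g>g/2 .
\]
Each stem thus runs in the free corridor between the two rectangles of
its offspring. For large $B$, these clearances exceed all the
$O(\eta)$ offsets and widths, so the separation persists.

Extend the first stem downward as a straight wedge, and let $K$ be the
closed disk of radius 10 about the origin with the oil removed. Each
point of the channels that is not on the tree lies on a segment from a
center to one of its contacts, and so has a single contact. Beyond the
outlet, only points on the axis have two contacts, and these subtend
less than $\pi-\psi$. Hence (\ref{eq:rule}) holds everywhere.

The interface contains the limit points of the tree. They form a
self-similar set with two disjoint pieces of ratio $\lambda$, whose
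dimension is~\cite{Falconer}
\[
\frac{\ln2}{\ln(1/\lambda)}=2-O(g)=2-O(\sqrt{\psi}).
\]
The exponent in Eq.~(\ref{eq:simple}) therefore cannot be improved. We
do not know whether the factor 2 is the best possible.

\emph{Comparison with experiment ---} For the measured dimension
$1.70\pm0.02$~\cite{Praud}, Eq.~(\ref{eq:main}) limits the opening
angle to $10.4^{\circ}\pm1.4^{\circ}$. For the DLA value $1.71$ the
limit is $9.7^{\circ}$. The angle measured in the circular cell,
$8.2^{\circ}\pm1.1^{\circ}$~\cite{Ristroph}, lies just below these
limits. Conversely, angles of $7^{\circ}$, $8^{\circ}$, and
$9^{\circ}$ give $D\le1.753$, $1.736$, and $1.720$, rounded to three
decimals. The mean-angle bound (\ref{eq:mean}) gives $11.5^{\circ}$
for $D=1.71$, and $D\le1.752$ for $8^{\circ}$.

The single-finger value $11.7^{\circ}$ would require $D\le1.681$. It
cannot be a lower bound on the local angle throughout a pattern of
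dimension $1.71$.

The base width rule sets the cutoff, $r_0\propto\lambda_c$.
Equation~(\ref{eq:count}) then bounds the fraction of the disk swept
by air by $C(\lambda_c/L)^{\epsilon}$. At $8^{\circ}$ this holds for
every $\epsilon\le0.26$.

Two qualifications apply. The experiments determined the typical angle
of individual fjords, and did not establish that an entire pattern is
free of necks, as both of our bounds assume. Also, $D$ in the theorem
is an asymptotic exponent, while experiments span a finite range of
scales. The hypotheses can be tested on existing images by computing
the angles of the Delaunay triangles and the ratios $W^2/4A$.

\emph{Conclusions ---} We have proved a quantitative relation between
the opening angle of fjords and the fractal dimension. A minimum
opening angle forces squared widths to add at confluences and limits
the oil behind each mouth. In the plane this makes $2-D$ at least of
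order $\sqrt{\psi}$, where the general theory of Ref.~\cite{KR} gives
order $\psi$. An angle of only $8^{\circ}$ thereby accounts for a
deficit of $0.26$, out of an observed $0.30$.

The bound does not involve the fluids, the pumping rate, or the growth
law, so it applies equally to other planar patterns that obey the
opening rule. It shows that a pattern of dimension near $1.7$ cannot
have a common opening angle much larger than the one observed. Why
Laplacian growth selects an angle so close to this limit remains an
open question.

\end{document}
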